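\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Pow}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Lab}{\mathbb L}
\newcommand{\LL}{\mu\mathcal L_\Lambda}
\newcommand{\m}{\mathsf m}
\newcommand{\mb}{\overline{\mathsf m}}
\newcommand{\n}{\mathsf n}
\newcommand{\Op}{\mathsf O}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\nest}{\operatorname{nest}}
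\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}
\newcommand{\prodE}{{\textstyle\prod}^{*}}
\newcommand{\prodK}{{\textstyle\prod}^{\circ}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Step-wise and path-based semantics for all regular properties]{Step-wise and path-based semantics\\ for all regular linear-time properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\^{\i}rstea showed that, for systems weighted in a partial semiring, the step-wise semantics of a linear-time fixpoint logic equals a semiring-valued measure of the set of satisfying paths. That logic has no conjunction and only guarded disjunction, and the semiring must satisfy an infinite distributive law. We remove both restrictions. For every continuous partial commutative semiring with $1$ as top element, and every countably branching system with word- or tree-shaped executions, we construct a measure whose domain contains all regular sets of paths, Borel or not. We give a step-wise semantics for the full $\mu$-calculus and prove that it computes this measure. On Borel sets the measure is the greatest one with the prescribed values on cylinders, and on the original logic the semantics is the original one. We also show that continuity along sequences is not enough: under that hypothesis alone, the step-wise semantics may fail to be additive.
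\end{abstract}

\maketitle

\section{Introduction}

A linear-time property of a weighted system can be evaluated in two ways. The \emph{path-based} semantics measures the set of executions that have the property. Depending on the weights, this gives a possibility, a probability or a minimal cost. The \emph{step-wise} semantics solves fixpoint equations built from the one-step transitions, and is the one used in model checking. C\^{\i}rstea \cite{Cir24} defines both for coalgebras weighted in a partial commutative semiring, whose executions may be words or trees. The main theorem of that paper \cite[Theorem~6.1]{Cir24} states that the two agree.

The theorem has two restrictions. First, the logic has no conjunction and only guarded disjunction. It corresponds to deterministic automata, which on trees cannot even say that a letter occurs somewhere. Second, the measure is defined by open covers, and this requires countable sums to distribute over arbitrary infima. That law already fails for the product $[0,1]^2$ of two probabilistic semirings. There is also a problem with the domain of the measure: it consists of the Borel sets, whereas a formula on trees can define a non-Borel set (Remark~\ref{rem:source}).

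We prove the equivalence without these restrictions. Our results are as follows.
\begin{itemize}
\item Every continuous partial semiring $S$ has a cancellative quotient $E$ and an idempotent quotient $K$. These do not determine the elements of $S$. However, the map onto $E$ has an additive left adjoint, and this lets us recover the missing information by one least fixpoint.
\item Every countably branching $S$-weighted system carries an $S$-valued measure on paths, defined without reference to formulas. Its domain contains the Borel sets and all regular sets. On Borel sets it is the greatest measure dominated by the weights of prefixes, so it extends the measure of \cite{Cir24}.
\item We define a step-wise semantics for nondeterministic parity automata, and hence for the full $\mu$-calculus and monadic second-order logic. Our main result (Theorem~\ref{thm:main}) is that it equals the measure of the accepted paths, and that it equals the semantics of \cite{Cir24} on deterministic automata.
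\item It is natural to ask for the same result under only the basic assumption of \cite{Cir24}, continuity along sequences. This is false, for every choice of measure and already for words (Theorem~\ref{thm:counter}).
\end{itemize}
As observed in \cite{Cir24}, the value of a conjunction is not a function of the values of its conjuncts. Our semantics therefore stores at each system state a finite vector of values, indexed by tuples of sets of automaton states.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:quot} studies the two quotients. Sections~\ref{sec:step} and~\ref{sec:path} define the two semantics, and Section~\ref{sec:equiv} proves them equal. Section~\ref{sec:asm} compares our assumptions with those of \cite{Cir24} and gives the counterexample. Section~\ref{sec:concl} concludes.

\subsection*{Related Work}
The automata for the logic of \cite{Cir24} come from \cite{CSH17}. C\^{\i}rstea and Kupke \cite{CK23} use semiring-valued measures to treat quantitative parity automata, and thereby properties given by unambiguous automata. Not every regular tree language has such an automaton \cite{CLNW10}.

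For ordinary probabilities, regular tree languages are measurable by \cite{GMMS17}. Niwi\'nski, Parys and Skrzypczak \cite{NPS23} compute their measure under finite branching processes. Definition~\ref{def:law} and the argument for Proposition~\ref{prop:law} adapt their unary $\mu$-calculus on distributions. Their proof uses continuity of measures from above, which fails in the Boolean semiring. For absorptive semirings, Dannert, Gr\"adel, Naaf and Tannen \cite{DGNT21} express nested fixpoints as sums over winning strategies. Proposition~\ref{prop:idem} is a counterpart for measures on paths, and its proof uses signatures \cite{SE89,HSC16}. The main theorem covers both situations, as well as semirings that are neither cancellative nor idempotent.

We use the representation of effect monoids by Westerbaan, Westerbaan and van de Wetering \cite{WWW20}, and Lemma~\ref{lem:div} extends their geometric-series calculations to non-cancellative sums. The link between measure extension and distributivity is known for vector lattices \cite{Wri71}. Testing sets at points generic over countable models is borrowed from the theory of universally Baire sets \cite{FMW92}.

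\section{Preliminaries}\label{sec:prelim}

\subsection{Partial Semirings}
A \emph{partial commutative semiring} $S$ consists of a partial commutative monoid $(S,+,0)$ and a commutative monoid $(S,\cdot,1)$ such that $x0=0$, and $xy+xz$ is defined and equal to $x(y+z)$ whenever $y+z$ is defined. We write $x\le y$ if $x+z=y$ for some $z$, and put
\[ I=\{x\in S\mid 1+x\text{ is defined}\}. \]
Directed and filtered sets are understood to be non-empty.

\begin{asm}\label{asm}
The semiring $S$ is \emph{continuous}, by which we mean the following.
\begin{enumerate}
\item[(A1)] $(S,\le)$ is a complete lattice with top $1$. In each argument, both operations preserve joins of increasing sequences and meets of decreasing sequences.
\item[(A2)] In each argument, multiplication preserves directed joins and filtered meets, and addition preserves filtered meets.
\item[(A3)] $I$ has a greatest element $e$.
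\end{enumerate}
For addition, preservation means that if all the sums $x+y_i$ are defined, then the sum of $x$ and the limit is defined and is the limit of these sums.
\end{asm}

Condition (A1) is \cite[Assumption~2.3]{Cir24}. Conditions (A2) and (A3) follow if both operations preserve joins and meets of arbitrary non-empty chains. We do not make \cite[Assumption~4.3]{Cir24}, which asks that multiplication preserve all joins and meets, and that
\begin{equation}\label{eq:dist}
\sum_{i\in\N}\bigwedge A_i=\bigwedge\Big\{\sum_{i\in\N}a_i \;\Big|\; a_i\in A_i,\ \sum_i a_i\text{ is defined}\Big\}
\end{equation}
whenever the left side is defined. Proposition~\ref{prop:cover} shows that our results apply to all semirings of \cite{Cir24}.

The following facts need only (A1). Each $x$ has a \emph{complement}, that is, some $x'$ with $x+x'=1$. A sum dominated termwise by a defined sum is defined. Countable sums, defined as joins of finite partial sums, can be regrouped, and multiplication distributes over them. We have $x\in I$ iff $y+x=y$ for some $y$, iff $1+x=1$. Hence $I$ is closed downwards and under countable sums; under (A3) this gives $e+e=e$. If $j+j=j$, then $x+j=x\vee j$ for all $x$.

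An \emph{$S$-valued measure} is a function on a $\sigma$-algebra that sends $\emptyset$ to $0$ and countable disjoint unions to (defined) sums.

\begin{exa}\label{exa:semirings}
The following semirings are continuous.
\begin{enumerate}
\item The Boolean, tropical and probabilistic semirings.
\item The absorptive, fully continuous semirings of \cite{DGNT21}, such as complete Boolean algebras.
\item Products of continuous semirings. In $[0,1]^2$, the sets $A_i=\{(1,0),(0,1)\}$ violate \eqref{eq:dist}.
\item The \emph{counting semiring} $\{0,1\}\cup\{n\tau^k\mid 1\le n\le\infty,\ 1\le k<\infty\}$. Elements are multiplied as monomials, a sum keeps only its term of least degree, and $1+1$ is undefined. The value $n\tau^k$ records an optimal cost $k$ that is attained $n$ times.
\end{enumerate}
\end{exa}

\subsection{Coalgebras and Paths}
Fix a set $\Lambda$ of symbols with finite arities. A \emph{countably branching coalgebra} has a set $C$ of states. Each state $c$ has countably many \emph{transitions} $\theta=(c,\lambda,c_1,\dots,c_n)$, where $\lambda\in\Lambda$ has arity $n$. Their weights $w(\theta)\in S$ have a defined sum. (In \cite{Cir24} branching is finite.) Only the states reachable from a given state matter, so we take $C$ countable. We add to each state a nullary \emph{failure transition}, weighted so that the weights at that state sum to $1$.

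A \emph{path} from $c$ is a finite or infinite tree $t=\theta(t_1,\dots,t_n)$, where $\theta$ is as above and $t_i$ is a path from $c_i$. Let $X_c$ be the set of these paths and $X=\bigcup_cX_c$. The \emph{prefix} $t|n$ consists of the transitions of $t$ at depth less than $n$. Its \emph{frontier} lists the states at depth $n$. The prefixes of depth $n$ from $c$ form a countable set $T_n$. For a prefix $u$, let $w(u)$ be the product of its weights and $[u]$ the set of paths extending it. If $u'$ extends $u$, let $w(u,u')$ be the product of the additional weights. The \emph{cylinders} $[u]$ generate a Polish topology on $X_c$. The paths of \cite{Cir24} are those without failure, and form a closed subset.

\subsection{Nested Fixpoints}
Let $L$ be a complete lattice and $H:L^d\to L$ be monotone. Put $G_0=H$, and let $G_k(x_{k+1},\dots,x_d)$ be the least (for odd $k$) or greatest (for even $k$) fixpoint of $x_k\mapsto G_{k-1}(x_k,\dots,x_d)$. We write $\nest H$ for $G_d$, and $x_{>k}$ for $(x_{k+1},\dots,x_d)$. Unfolding the fixpoints gives
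\begin{equation}\label{eq:unfold}
G_k(x_{>k})=G_j\big(G_k(x_{>k}),\dots,G_k(x_{>k}),x_{>k}\big)\qquad(j<k).
\end{equation}
The next two lemmas are standard.

\begin{lem}\label{lem:transfer}
Let $H:L^d\to L$, $H':L'^d\to L'$ and $\psi:L\to L'$ be monotone.
\begin{enumerate}
\item If $\psi$ preserves the top and filtered meets, and $H'\psi\le\psi H$, then $\nest H'\le\psi(\nest H)$.
\item If $\psi$ preserves the bottom and directed joins, and $\psi H\le H'\psi$, then $\psi(\nest H)\le\nest H'$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) we show $G'_k(\psi x_{>k})\le\psi G_k(x_{>k})$ by induction on $k$. For odd $k$, the right side is a pre-fixpoint of $G'_{k-1}(-,\psi x_{>k})$. For even $k$, let $v^\alpha$ be the descending approximants of $G_k(x_{>k})$. Induction on $\alpha$ gives $G'_k(\psi x_{>k})\le\psi v^\alpha$. Part (2) is dual.
\end{proof}

\begin{lem}\label{lem:interval}
If $a\le\nest H$ and $H$ maps $[a,\top]^d$ into $[a,\top]$, then the nested fixpoint of $H$ computed in $[a,\top]$ is $\nest H$. The same holds dually for $[\bot,a]$.
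\end{lem}
\begin{proof}
Use induction on $d$, and primes for fixpoints in the interval. Put $x=G_d$ and $x'=G'_d$. Lemma~\ref{lem:transfer}(1) gives $x\le x'$. For $v\ge x$ we have $G_{d-1}(v)\ge x\ge a$, so $G'_{d-1}(v)=G_{d-1}(v)$ by induction. Thus $x$ is a fixpoint of $G'_{d-1}$ and $x'$ is a fixpoint of $G_{d-1}$. The first fact gives $x'\le x$ for odd $d$, and the second gives it for even $d$.
\end{proof}

\subsection{Logics and Automata}
The logic $\LL$ of \cite{Cir24} is built from $\bot$, $\top$, variables, fixpoints, modalities $\langle\lambda\rangle(\phi_1,\dots,\phi_n)$, and finite disjunctions $\sqcup$ of modal formulas with distinct symbols. Its step-wise semantics takes values in $S^C$. A modality has value $\sum w(\theta)\prod_i\sem{\phi_i}(c_i)$ at $c$, summed over the $\lambda$-transitions from $c$, and $\sqcup$ is interpreted by $+$. The value of $\top$ is the \emph{extent}, the greatest solution of $x(c)=\sum w(\theta)\prod_ix(c_i)$, summed over non-failure transitions. Let $\LL^+$ be the full logic, with unrestricted $\wedge$ and $\vee$. Each closed formula defines a set of failure-free paths in the usual way.

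An \emph{automaton} has a finite set $Q$ of states, priorities $p:Q\to\{1,\dots,d\}$, and a set $\delta_\theta\subseteq Q\times Q^n$ of \emph{moves} for each transition $\theta$ of arity $n$. A run is accepting if on each infinite branch the largest priority occurring infinitely often is even. Let $L_q\subseteq X$ be the set of paths with an accepting run from $q$. Such sets are called \emph{regular}. The automaton is \emph{deterministic} if each $\delta_\theta$ has at most one move from each state. It induces the operators
\begin{gather}
\Op^S(x)(c,q)=\sum_{\theta=(c,\lambda,c_1,\dots,c_n)}\ \sum_{(q,q_1,\dots,q_n)\in\delta_\theta}w(\theta)\prod_ix(c_i,q_i),\label{eq:op}\\
H^S(x_1,\dots,x_d)=\Op^S\big((c,q)\mapsto x_{p(q)}(c,q)\big)\notag
\end{gather}
on $S^{C\times Q}$. These are defined if the automaton is deterministic or addition is total. On the lattice $\Lab$ of \emph{labellings} $X\to\Pow(Q)$ it induces
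\[ H^\Lab(x_1,\dots,x_d)(\theta(t_1,\dots,t_n))=\{q\mid\exists(q,q_1,\dots,q_n)\in\delta_\theta\ \forall i:\ q_i\in x_{p(q_i)}(t_i)\}. \]

\begin{fact}\label{fact}~
\begin{enumerate}
\item $(\nest H^\Lab)(t)=\{q\mid t\in L_q\}$ \cite{AN01}.
\item Every closed formula of $\LL^+$ defines a regular set \cite{AN01}. For finite $\Lambda$, so does every sentence of monadic second-order logic \cite{Rab69}.
\item A closed, guarded formula $\phi$ of $\LL$ defines a set $L_q$ for a deterministic automaton such that the step-wise value of $\phi$ at $c$ is $(\nest H^S)(c,q)$ \textup{(}\cite{CSH17}, \cite[Section~3]{Cir24}\textup{)}.
\end{enumerate}
\end{fact}
The identity in (3) is the translation of fixpoint terms into equation systems, and is valid in any complete lattice. The automata in (2) and (3) have no moves on failure transitions.

\begin{rem}\label{rem:source}
Two points in \cite{Cir24} need care. Guardedness is necessary, since $\nu x.x$ has step-wise value $1$ even at a deadlock. Also, $\mu x.\nu y.(\langle a\rangle(x,x)\sqcup\langle b\rangle(y,y))$ defines the trees with finitely many $a$'s on every branch. This set is complete coanalytic \cite{NW03}. So, contrary to \cite[Section~5]{Cir24}, the $\sigma$-algebra generated by cylinders does not suffice for trees. The measure constructed below has a larger domain.
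\end{rem}

\subsection{Countable Submodels}
Fix a regular cardinal $\kappa$ much larger than the objects under discussion. The letter $N$ denotes a countable elementary submodel of $(\mathcal H_\kappa,\in)$ containing the semiring and the coalgebra. We use three consequences of elementarity. Objects definable from members of $N$ lie in $N$. True existential statements about members of $N$ have witnesses in $N$. Countable members of $N$ are subsets of $N$.

A statement holds \emph{for almost all $N$} if it holds on a closed unbounded set of such models. Any given member of $\mathcal H_\kappa$ lies in almost all $N$. The closed unbounded filter is countably complete and normal \cite[Chapter~8]{Jec03}. Normality says that if each statement $\sigma_b$ $(b\in B)$ holds for almost all $N$, then almost all $N$ satisfy $\sigma_b$ for every $b\in B\cap N$.

\section{Two Quotients of a Partial Semiring}\label{sec:quot}

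We begin with a form of division, which uses only (A1). Put $v^\infty=\bigwedge_nv^n$, so that $vv^\infty=v^\infty v^\infty=v^\infty$.

\begin{lem}\label{lem:div}
Suppose that $u+v=1$ and that $x+v$ is defined. Then $xv^\infty\in I$, the sum $\sum_nxv^n$ is defined, and
\[ x=xv^\infty+u\sum_{n\in\N}xv^n. \]
\end{lem}
\begin{proof}
By induction, $\sum_{k<n}xv^k+v^n$ is defined for all $n$. Hence $\sum_nxv^n+v^\infty$ is defined. Also $xv^\infty+v^\infty=(x+v)v^\infty\le v^\infty$, so $xv^\infty\in I$.

In particular $s=v^\infty+\sum_nuv^n$ is defined, and $s=u+vs$. It suffices to show $s=1$. Let $s+s'=1$. Since $s+s'v^{n+1}=u+v(s+s'v^n)$, induction gives $s+s'v^n=1$ for all $n$. Hence $s+s'v^\infty=1$. But $v^\infty+s'v^\infty=(v^\infty+s')v^\infty\le v^\infty$, so $s+s'v^\infty=s$.
\end{proof}

Let $E$ be the interval $[e,1]$, with the sum of $S$, zero $e$, and product $a*b=ab+e$. The map
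\[ \pi:S\to E,\qquad\pi x=x+e=x\vee e, \]
preserves $0$, $1$, countable sums, products, joins and filtered meets.

\begin{prop}\label{prop:E}
There are an extremally disconnected compact Hausdorff space $\Omega$ and a clopen set $\Omega_0\subseteq\Omega$ such that $E$ is isomorphic to the set of continuous functions $\Omega\to[0,1]$ that are $\{0,1\}$-valued on $\Omega_0$. Products are pointwise, and so are sums, which are defined when they are at most $1$.
\end{prop}
\begin{proof}
If $u,x\in E$ and $u+v=1=x+v$, then Lemma~\ref{lem:div} gives $x\le e+u=u$. By symmetry, complements in $E$ are unique. If $a\in E$ and $1+a$ is defined, then $a=e$. So $E$ is an effect algebra with a bi-additive, associative, unital product, that is, an effect monoid. It is a complete lattice. By \cite{WWW20}, a directed-complete effect monoid is isomorphic to the product of a complete Boolean algebra and the effect monoid of continuous $[0,1]$-valued functions on an extremally disconnected compact Hausdorff space. Let $\Omega_0$ be the Stone space of the Boolean algebra, and $\Omega$ the disjoint union of the two spaces.
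\end{proof}

We use this representation freely. In particular, $E$ is cancellative.

\begin{prop}\label{prop:rho}
The map $\pi$ has a left adjoint $\rho:E\to S$ with $\pi\rho a=a$. It preserves joins and countable sums, and for $a_1,\dots,a_n\in E$ it satisfies
\begin{equation}\label{eq:prod}
\rho\big(\prodE_ia_i\big)\ \le\ \prod_i\rho a_i\ \le\ \rho\big(\prodE_ia_i\big)+e\prod_i\rho a_i.
\end{equation}
\end{prop}
\begin{proof}
Suppose $\pi x\le\pi u$. Applying Lemma~\ref{lem:div} with $v$ the complement of $\pi u$ in $E$, we find $s$ with
\begin{equation}\label{eq:s}
us\le x\quad\text{and}\quad\pi(us)=\pi x.
\end{equation}
So each fibre $\pi^{-1}(a)$ is filtered. Let $\rho a$ be its meet; then $\pi\rho a=a$. If $a\le\pi u$, then \eqref{eq:s} with $x=\rho a$ gives $\rho a\le us\le u$. Thus $\rho$ is left adjoint to $\pi$ and preserves joins.

The adjunction gives $\rho(a+b)\le\rho a+\rho b$ and the first inequality of \eqref{eq:prod}. For $u=\rho(a+b)$, choose $s$ with $\pi(us)=a$, and let $s+s'=1$. By cancellation $\pi(us')=b$. So $u=us+us'\ge\rho a+\rho b$. Thus $\rho$ preserves finite sums, and therefore countable ones.

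Finally, let $x_i=\rho a_i$, let $v_i$ be the complement of $a_i$ in $E$, and put $s_i=\sum_kx_iv_i^k$. Lemma~\ref{lem:div} gives $\pi(x_is_i)=a_i$, so $x_is_i=x_i$ by minimality. Put $x=\prod_ix_i$, and let $v$ be the complement of $\pi x$ in $E$. Lemma~\ref{lem:div} gives $x\le xv^\infty+\rho\pi x$ and $xv^\infty\in I$. The element $v^\infty\prod_is_i$ is a countable sum of multiples of $xv^\infty$, so it is at most $e$. Hence $xv^\infty=x\,v^\infty\prod_is_i\le xe$.
\end{proof}

The second quotient is $K=\{ex\mid x\in S\}$, with the map $\eps x=ex$ and the well-defined product $\eps x\circ\eps y=\eps(xy)$.

\begin{prop}\label{prop:K}
The set $K$ is closed under the sums, directed joins and filtered meets of $S$. It is a complete lattice with top $e$, in which sums are joins. In each argument, $\circ$ preserves all joins, and both $\circ$ and $\vee$ preserve filtered meets. The map $\eps$ preserves $0$, $1$, countable sums, products, directed joins and filtered meets.
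\end{prop}
\begin{proof}
Every $k\in K$ satisfies $k+k=k$. If $x+x'=1$, then $x+x'y$ is an upper bound of $x$ and $y$, and $e(x+x'y)=ex+ey$. So $K$ is closed under sums, and $\{x\mid ex\le k\}$ is directed. Its join $\tilde k$ is monotone in $k$ and satisfies $e\tilde k=k$. For directed $\D\subseteq K$ we get $\bigvee\D=e\bigvee_{k\in\D}\tilde k\in K$, and similarly for filtered meets. Since $k\circ k'=k\tilde{k'}$, the remaining claims follow from (A2).
\end{proof}

We define $\Op^E,H^E$ and $\Op^K,H^K$ as in \eqref{eq:op}, with weights $\pi w$ and $\eps w$ respectively. The operators over $K$ are defined for every automaton.

\section{Step-Wise Semantics for Regular Properties}\label{sec:step}

Fix an automaton. Its semantics has three ingredients: a joint distribution of accepting states over $E$, a least fixpoint that lifts this distribution to $S$, and a nested fixpoint over $K$.

For $1\le k\le d+1$, let $\R_k$ be the finite lattice of tuples $r=(r_k,\dots,r_d)$ of subsets of $Q$. A transition $\theta$ of arity $n$ acts as a map $\theta_k:\R_k^n\to\R_k$ by
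\[ \theta_k(r^1,\dots,r^n)_j=\{q\mid\exists(q,q_1,\dots,q_n)\in\delta_\theta\ \forall i:\ q_i\in r^i_{\max(j,p(q_i))}\}. \]
For $D\in S^{C\times\R_k}$ such that all the sums $\sum_rD(c,r)$ are defined, put
\[ \Phi_k(D)(c,r)=\sum_{\theta=(c,\lambda,c_1,\dots,c_n)}w(\theta)\sum_{\theta_k(r^1,\dots,r^n)=r}\ \prod_iD(c_i,r^i). \]
The result has the same definedness property. We use the same formula over $E$, with weights $\pi w$.

A \emph{law} on $\R_k$ is a $D\in E^{C\times\R_k}$ with $\sum_rD(c,r)=1$ for all $c$. We write $D(c,U)=\sum_{r\in U}D(c,r)$, and order laws by comparing these values on upward closed sets $U$. A function on upward closed sets comes from a (unique) law iff it is monotone, modular, and equal to $0$ at $\emptyset$ and $1$ at $\R_k$. These conditions pass to monotone limits of functions on $\Omega$. So every increasing or decreasing transfinite sequence of laws has a \emph{limit}, computed by joins or meets on upward closed sets.

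\begin{defi}\label{def:law}
By recursion on $k\le d$, we define an operation $\Sol_k$ from laws on $\R_{k+1}$ to laws on $\R_k$. Let $\Next_1$ be the identity. For $k>1$, let $\Next_k(D')$ be the image of $\Sol_{k-1}(D')$ under the map
\[ (r_{k-1},r_k,r_{k+1},\dots,r_d)\mapsto(r_{k-1},r_{k+1},\dots,r_d). \]
Given $D$, obtain $D^0$ by adding a coordinate $r_k$ with constant value $\emptyset$ (for odd $k$) or $Q$ (for even $k$). Put
\[ D^{\alpha+1}=\Next_k\big(\lim_n\Phi_k^n(D^\alpha)\big), \]
and take limits at limit ordinals. Then $\Sol_k(D)$ is the first $D^\alpha$ equal to $D^{\alpha+1}$. Finally, let $\overline D$ be the value of $\Sol_d$ at the unique law on $\R_{d+1}$.
\end{defi}

Proposition~\ref{prop:law} will show that the sequences needed for $\overline D$ increase for odd $k$ and decrease for even $k$, so that $\overline D$ is defined. It also shows $\Phi_d\overline D=\overline D$. By adjunction, the sequence $\Phi_d^n(\rho\overline D)$, computed in $S$, is then pointwise increasing.

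\begin{defi}[Step-wise semantics]\label{def:step}
Put
\[ \ell_n(c,q)=\sum_{r\ni q}\Phi_d^n(\rho\overline D)(c,r),\qquad\ell=\bigvee_n\ell_n,\qquad y=\nest H^K. \]
The \emph{step-wise value} of $q$ at $c$ is $\sem q(c)=\ell(c,q)+y(c,q)$. The step-wise value of a formula of $\LL^+$ is that of an automaton for it.
\end{defi}

The definition involves only one-step operators and their iteration, and does not mention paths. Theorem~\ref{thm:main} shows that the choice of automaton is irrelevant.

\begin{exa}
If addition is total, then $E$ is trivial, $K=S$ and $\sem q=y(-,q)$. For $S=[0,1]$, the quotient $K$ is trivial and $\sem q(c)=\sum_{r\ni q}\overline D(c,r)$. For the counting semiring, $E=\{0,1\}$ and $K$ is the tropical semiring. Suppose $c$ has two transitions of weight $\tau$, to states that loop with weight $1$. Then the value of $\top$ at $c$ is $2\tau$. Neither quotient distinguishes $2\tau$ from $\tau$; the coefficient is found by the least fixpoint $\ell$.
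\end{exa}

\section{Path-Based Semantics}\label{sec:path}

Fix a state $c$. The measure on $X_c$ will be the sum of two measures, one for each quotient.

\subsection{The Cancellative Part}
We assume that $N$ contains the representation of Proposition~\ref{prop:E}. A point $\omega\in\Omega$ is \emph{$N$-generic} if, for every family $\mathcal U\in N$ of clopen sets with dense union, $\omega$ lies in a member of $\mathcal U\cap N$.

\begin{lem}\label{lem:generic}~
\begin{enumerate}
\item For $a,b\in E\cap N$, we have $a\le b$ iff $a(\omega)\le b(\omega)$ at all $N$-generic points.
\item If $\emptyset\ne\D\subseteq E$, $\D\in N$ and $\omega$ is $N$-generic, then $(\bigvee\D)(\omega)=\sup_{a\in\D\cap N}a(\omega)$, and dually for meets.
\end{enumerate}
\end{lem}
\begin{proof}
If $a\not\le b$, then $a>b$ on a non-empty clopen set in $N$. Enumerate the families $\mathcal U\in N$ with dense union, and shrink this set successively, within $N$, into a member of each. Compactness gives a generic point in it.

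For (2), fix a rational $\eta>0$. The clopen sets on which some single $a\in\D$ exceeds $\bigvee\D-\eta$ have dense union, since otherwise the upper bound $\bigvee\D$ could be lowered on a clopen set. So $\omega$ lies in such a set belonging to $N$, and the witness $a$ can be taken in $N$. For meets, take complements.
\end{proof}

At a generic point $\omega$, the numbers $(\pi w(\theta))(\omega)$ thus form a probability distribution at each state. For a prefix $u$, let $P^\omega_u$ be the complete probability measure of the process that starts from $u$ and extends all frontier states independently by these distributions. For the empty prefix from $c$ we write $P_c^\omega$.

\begin{defi}
A set $A\subseteq X_c$ belongs to $\M_c$ if for each prefix $u$ from $c$ there is $\mb_u(A)\in E$ with the following property. For almost all $N$ and all $N$-generic $\omega$, the set $A$ is $P_u^\omega$-measurable and $P^\omega_u(A)=\mb_u(A)(\omega)$.
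\end{defi}

By Lemma~\ref{lem:generic}(1), these values are unique, and relations between them can be checked at generic points.

\begin{prop}
$\M_c$ is a $\sigma$-algebra containing the Borel sets. Each $\mb_u$ is an $E$-valued measure that preserves limits of monotone sequences. For $u\in T_n$,
\begin{equation}\label{eq:harm}
\mb_u(A)=\sum_{u'\in T_{n+1}\text{ extending }u}\pi w(u,u')*\mb_{u'}(A).
\end{equation}
\end{prop}
\begin{proof}
Cylinders belong to $\M_c$, and complements are handled by $1-\mb_u(A)$. Lemma~\ref{lem:generic} gives closure under countable disjoint unions, countable additivity and \eqref{eq:harm}. For $A,B\in\M_c$ and large $n$, put
\[ g_n=\sum_{u'\in T_n\text{ extending }u}\pi w(u,u')*\mb_{u'}(A)*\mb_{u'}(B). \]
At a generic point, $g_n(\omega)$ is the expectation of $P_u^\omega(A\mid t|n)\cdot P_u^\omega(B\mid t|n)$. By martingale convergence it tends to $P^\omega_u(A\cap B)$. So $A\cap B\in\M_c$, with value $\bigwedge_n\bigvee_{k\ge n}g_k$. Continuity from below follows from additivity, and continuity from above by complementation.
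\end{proof}

For $A\in\M_c$ put
\[ f_n(A)=\sum_{u\in T_n}w(u)\,\rho\mb_u(A),\qquad f(A)=\bigvee_nf_n(A). \]
By Proposition~\ref{prop:rho}, each $f_n$ is an $S$-valued measure. By \eqref{eq:harm} and the adjunction, $f_n\le f_{n+1}$. So (A1) shows that $f$ is an $S$-valued measure.

\subsection{The Idempotent Part}
Call $J\subseteq K\cap N$ \emph{$N$-open} if it is downward closed in $K\cap N$ and meets every filtered $\D\in N$ with $\bigwedge\D\in J$. If a map $\psi:K\to K$ in $N$ preserves filtered meets, then $\psi^{-1}(J)\cap N$ is again $N$-open, by elementarity. We say that $J$ \emph{covers} a path $t$ if $\eps w(t|n)\in J$ for some $n$.

\begin{defi}
An element $b\in K$ \emph{bounds} $A\subseteq X_c$ if, for almost all $N$, every $N$-open set containing $b$ covers every path in $A$. Let $z(A)$ be the meet in $K$ of all bounds of $A$.
\end{defi}

\begin{prop}
The element $z(A)$ bounds $A$. Moreover $z(\emptyset)=0$ and $z(\bigcup_nA_n)=\bigvee_nz(A_n)$.
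\end{prop}
\begin{proof}
The bounds of $A$ form an upward closed set containing $e$. Let $b_1,b_2$ be bounds, let $N$ contain them and witness both, and let $J\ni b_1\wedge b_2$ be $N$-open. Take $t\in A$. The $N$-open set $\{k\in K\cap N\mid k\wedge b_2\in J\}$ contains $b_1$. So $a\wedge b_2\in J$ for some $a=\eps w(t|n)$. Now $\{k\in K\cap N\mid a\wedge k\in J\}$ is $N$-open and contains $b_2$. So $a\wedge\eps w(t|n')\in J$ for some $n'$. This meet is $\eps w(t|\max(n,n'))$, so $J$ covers $t$.

Thus the bounds form a filtered set. For almost all $N$, an $N$-open set containing $z(A)$ therefore contains a bound belonging to $N$. By normality, $z(A)$ is a bound. Finally $z$ is monotone, and $\bigvee_nz(A_n)$ bounds $\bigcup_nA_n$ by countable completeness of the filter.
\end{proof}

The next lemma is our tool for proving lower bounds on $z$.

\begin{lem}\label{lem:search}
Let $A\subseteq X_c$, and suppose given a set of \emph{positions}, with an initial position $s_0$. Each position $s$ has a prefix $u_s$, a set of successors, and an upward closed set $W_s\subseteq K$ that is closed under filtered meets. Assume that:
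\begin{enumerate}
\item $\eps w(u_s)\in W_s$;
\item an element lying in $W_{s'}$ for all successors $s'$ of $s$ lies in $W_s$;
\item for each infinite sequence $s_0,s_1,\dots$ of successive positions there is $t\in A$ with $u_{s_n}=t|n$ for all $n$.
\end{enumerate}
Then $z(A)\in W_{s_0}$.
\end{lem}
\begin{proof}
Suppose $b_0=z(A)\notin W_{s_0}$. Take $N$ that contains all the data and witnesses that $b_0$ bounds $A$. List the filtered subsets of $K$ belonging to $N$ as $\D_0,\D_1,\dots$, each infinitely often. We choose $b_n,s_n\in N$ with $b_n\notin W_{s_n}$.

If $\bigwedge\D_n\le b_n$, then $b_n=\bigwedge_{k\in\D_n}(b_n\vee k)$. So we can choose $k\in\D_n\cap N$ with $b_{n+1}=b_n\vee k\notin W_{s_n}$. Otherwise put $b_{n+1}=b_n$. By (2), choose a successor $s_{n+1}\in N$ with $b_{n+1}\notin W_{s_{n+1}}$.

The set of $k\in K\cap N$ lying below some $b_n$ is $N$-open and contains $b_0$. It therefore covers the path $t$ given by (3). Hence $\eps w(t|n)\le b_n$ for large $n$, and (1) gives $b_n\in W_{s_n}$, a contradiction.
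\end{proof}

\subsection{The Measure}

\begin{defi}[Path-based semantics]
For $A\in\M_c$ put $\m_c(A)=f(A)+z(A)$. The \emph{path-based value} of a formula at $c$ is the measure of the set of paths from $c$ that it defines.
\end{defi}

The sum is defined because $z(A)\le e$. Since $f$ and $z$ are countably additive, $\m_c$ is an $S$-valued measure. For $S=[0,1]$ it is the usual completed probability measure. For the Boolean and tropical semirings it is defined on all sets, and gives the best weight of a path in the set.

\section{Equivalence of the Two Semantics}\label{sec:equiv}

We abbreviate $L_q\cap X_c$ to $L_q$ when $c$ is clear.

\begin{thm}\label{thm:main}
Let $S$ be a continuous partial commutative semiring, and let $c$ be a state of a countably branching $S$-weighted coalgebra.
\begin{enumerate}
\item For every automaton and every state $q$ of it, $L_q\in\M_c$ and
\[ \m_c(L_q)=\sem q(c). \]
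In particular, the two semantics agree on all closed formulas of $\LL^+$.
\item If the automaton is deterministic, then $\sem q(c)=(\nest H^S)(c,q)$. In particular, on guarded formulas of $\LL$ both semantics equal the step-wise semantics of \cite{Cir24}.
\item We have $\m_c([u])=w(u)$ for all prefixes $u$. Every $S$-valued Borel measure $\n$ on $X_c$ with $\n([u])\le w(u)$ for all $u$ satisfies $\n(A)\le\m_c(A)$ for all Borel sets $A$.
\end{enumerate}
\end{thm}

We first treat the two quotients separately, and then combine them.

\subsection{The Cancellative Quotient}
Fix $N$ containing the automaton. We say that a law $D\in N$ on $\R_k$ is \emph{realised} by $x$ if $x$ assigns to each $N$-generic $\omega$ a tuple $x^\omega=(x_k,\dots,x_d)$ of labellings such that
\[ P_c^\omega\{t\mid x^\omega(t)=r\}=D(c,r)(\omega)\qquad\text{for all }c,r. \]
In particular, these sets must be measurable. We suppress $\omega$, and apply operations on labellings separately for each $\omega$.

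Define $\Delta x$ by $(\Delta x)_j=H^\Lab(x_j,\dots,x_j,x_{j+1},\dots,x_d)$, and call $x$ \emph{consistent} if $\Delta x=x$. We have $(\Delta x)(\theta(t_1,\dots,t_n))=\theta_k(x(t_1),\dots,x(t_n))$. Given the root transition, the subtrees are independent. So if $x$ realises $D$, then $\Delta x$ realises $\Phi_kD$. By Lemma~\ref{lem:generic}(1), an inequality between realising tuples gives the same inequality between their laws.

\begin{prop}\label{prop:law}
If $D\in N$ is a law on $\R_{k+1}$ realised by a consistent $x$, then $\Sol_k(D)$ is defined and is realised by the consistent tuple $(G_k^\Lab(x),x)$. In particular, $\overline D$ is defined, is realised by $t\mapsto\{q\mid t\in L_q\}$, and is a fixpoint of $\Phi_d$.
\end{prop}
\begin{proof}
We use induction on $k$ and treat odd $k$; the even case is dual. Put
\[ g(v)=G^\Lab_{k-1}(v,x),\qquad h(v)=H^\Lab(v,\dots,v,x),\qquad v^*=G_k^\Lab(x). \]
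Thus $v^*$ is the least fixpoint of $g$, and $\Delta(v,x)=(h(v),x)$. By \eqref{eq:unfold},
\[ h(v^*)=v^*\qquad\text{and}\qquad g(v)=H^\Lab(g(v),\dots,g(v),v,x). \]
Let $\mathcal Y$ consist of the labellings $v\le v^*$ with $v\le g(v)$ and $v\le h(v)$. It contains the bottom and is closed under unions. For $v\in\mathcal Y$, the last equation gives $h(v)\le g(v)\le g(h(v))$ and $g(v)\le h(g(v))$. So $\mathcal Y$ is closed under $g$ and $h$.

Let $\xi$ be the least ordinal such that $D^{\xi+1}$ is undefined or not strictly above $D^\xi$. Both $\xi$ and the sequence $(D^\alpha)_{\alpha\le\xi}$ lie in $N$. For $\alpha\le\xi$ in $N$, we construct increasing $v^\alpha\in\mathcal Y$ such that $(v^\alpha,x)$ realises $D^\alpha$. Start with the bottom. At a limit $\alpha$, take the union over the countable set $\alpha\cap N$. This realises the limit law, by Lemma~\ref{lem:generic}(2).

Given $v^\alpha$, put $v'=\bigcup_nh^n(v^\alpha)\in\mathcal Y$. The pair $(v',x)$ realises $D'=\lim_n\Phi_k^n(D^\alpha)$. It is consistent, since each value of $h(v)$ depends on only finitely many values of $v$. Hence $\Next_k(D')$ is defined and realised by $(g(v'),x)$. For $k>1$ this is the induction hypothesis, and for $k=1$ it holds because $g=h$. Put $v^{\alpha+1}=g(v')$. This also shows
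\begin{equation}\label{eq:sandwich}
D^\alpha\le D'\le D^{\alpha+1}.
\end{equation}

At $\alpha=\xi$ we conclude that $D^{\xi+1}=D^\xi$. So the labellings $v^\xi\le v'\le g(v')$ have the same distribution, and they agree almost surely from every state. Let $Z$ be the set of paths all of whose subtrees satisfy $g(v')=v'$. There are countably many positions for subtrees, so $Z$ has probability $1$ from every state. As $Z$ is closed under subtrees, restriction to $Z$ commutes with $H^\Lab$ and with all the fixpoints. Therefore $v^*\le v'$ on $Z$. Since $v'\le v^*$, we have $v^*=v^\xi$ almost surely. The measures are complete, so $(v^*,x)$ realises $D^\xi$.

The last assertion is the case $k=d$, by Fact~\ref{fact}(1).
\end{proof}

For a law $D$ on $\R_k$ and $j\ge k$, let $M_jD\in E^{C\times Q}$ be the marginal $(c,q)\mapsto D(c,\{r\mid q\in r_j\})$. Put $\overline x=M_d\overline D$.

\begin{lem}\label{lem:marginal}
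We have $\eps\rho\overline x\le y$. If the automaton is deterministic, then $\overline x=\nest H^E$.
\end{lem}
\begin{proof}
The map $\chi=\eps\rho$ preserves $0$, countable sums and directed joins. By \eqref{eq:prod} it satisfies $\chi(\pi w(\theta)*\prodE_ia_i)\le\eps w(\theta)\circ\prodK_i\chi a_i$. Each summand of $(M_k\Phi_kD)(c,q)$ is witnessed by a move from $q$, and sums in $K$ are joins. Hence
\begin{equation}\label{eq:marg}
\chi M_k\Phi_kD\le H^K(\chi M_kD,\dots,\chi M_kD,\chi M_{k+1}D,\dots,\chi M_dD).
\end{equation}
We show, by induction on $k$ and for $D$ as in Proposition~\ref{prop:law}, that
\[ \chi M_k\Sol_k(D)\le a:=G^K_k(b),\qquad\text{where }b=(\chi M_jD)_{j>k}. \]
In the iteration defining $\Sol_k(D)$, the marginals with $j>k$ stay constant. Each law $D'$ to which $\Next_k$ is applied satisfies
\begin{equation}\label{eq:next}
\chi M_k\Next_k(D')\le G^K_{k-1}(\chi M_kD',b).
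\end{equation}
For $k>1$ this is the induction hypothesis, and for $k=1$ it follows from \eqref{eq:marg} and $\Phi_1D'=D'$. These statements are first obtained for the stages in $N$, and hold at all stages by elementarity.

For odd $k$, the inequality $\chi M_k(-)\le a$ holds at $D^0$. It is preserved by $\Phi_k$, by \eqref{eq:marg} and \eqref{eq:unfold}. It is preserved by $\Next_k$, by \eqref{eq:next}, and also by increasing limits. For even $k$, the dual of \eqref{eq:sandwich} shows that the final law is fixed by both steps. By \eqref{eq:next}, its image under $\chi M_k$ is a post-fixpoint of $G^K_{k-1}(-,b)$, and so is at most $a$. Taking $k=d$ gives the first claim.

For a deterministic automaton, \eqref{eq:marg} holds with equality when $\chi$ is replaced by the identity and $H^K$ by $H^E$. The same argument gives $\overline x\le\nest H^E$, and its order dual gives the reverse inequality.
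\end{proof}

\subsection{The Idempotent Quotient}

\begin{prop}\label{prop:idem}
For all $c$ and $q$ we have $z(L_q\cap X_c)=y(c,q)$.
\end{prop}
\begin{proof}
\emph{Upper bound.} Let $N$ contain the automaton, and let $J$ be $N$-open. To each $v\in K^{C\times Q}\cap N$ associate a labelling $\widehat v$. For $t\in X_c$, we let $q\in\widehat v(t)$ if every $a\in K\cap N$ satisfies
\[ a\circ v(c,q)\in J\ \Longrightarrow\ a\circ\eps w(t|n)\in J\text{ for some }n. \]
The map $v\mapsto\widehat v$ is monotone and preserves the top. Since $J$ is $N$-open, each decreasing sequence $(v^\beta)_{\beta<\alpha}\in N$ of limit length satisfies
\[ \bigcap_{\beta\in\alpha\cap N}\widehat{v^\beta}\ \le\ \widehat{\textstyle\bigwedge_{\beta<\alpha}v^\beta}. \]

We claim that $H^\Lab(\widehat v_1,\dots,\widehat v_d)\le\widehat v$, where $v=H^K(v_1,\dots,v_d)$. Let $t=\theta(t_1,\dots,t_n)$, and let $(q,q_1,\dots,q_n)$ be a move with $q_i\in\widehat v_{p(q_i)}(t_i)$. If $a\circ v(c,q)\in J$, then
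\[ a\circ\eps w(\theta)\circ\prodK_iv_{p(q_i)}(c_i,q_i)\in J. \]
We can replace the last $n$ factors, one at a time, by elements $\eps w(t_i|n_i)\in N$ while staying in $J$. So $a\circ\eps w(t|n')\in J$ for all $n'$ exceeding every $n_i$. This proves the claim.

The proof of Lemma~\ref{lem:transfer}(1) now applies, with the transfinite induction restricted to ordinals in $N$. (All closure ordinals involved lie in $N$.) It gives $\nest H^\Lab\le\widehat y$. Taking $a=e$, we see that $J$ covers $L_q\cap X_c$ if it contains $y(c,q)$. So $y(c,q)$ is a bound.

\emph{Lower bound.} A \emph{signature} is a tuple $\alpha=(\alpha_k)_{k\text{ odd}}$ of ordinals below a fixed cardinal larger than $|K^{C\times Q}|$ and $\aleph_0$. Define $x_d^\alpha,\dots,x_1^\alpha$, in this order. For even $k$ put $x^\alpha_k=G_k^K(x_{>k}^\alpha)$. For odd $k$ put $x_k^\alpha=v^{\alpha_k}$, where $v^\xi=\bigvee_{\xi'<\xi}G^K_{k-1}(v^{\xi'},x^\alpha_{>k})$. Let $y^\alpha=H^K(x_1^\alpha,\dots,x_d^\alpha)$. Induction on $k$ gives
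\[ G_k^K(x_{>k}^\alpha)=\bigvee\{y^\beta\mid\beta_{>k}=\alpha_{>k}\}. \]
Write $\beta\prec_k\alpha$ if $\beta_{>k}=\alpha_{>k}$ and, when $k$ is odd, $\beta_k<\alpha_k$. Then $y=\bigvee_\alpha y^\alpha$ and $x_k^\alpha=\bigvee_{\beta\prec_k\alpha}y^\beta$. Therefore
\begin{equation}\label{eq:sig}
y^\alpha(c,q)=\bigvee\ \eps w(\theta)\circ\prodK_iy^{\beta^i}(c_i,q_i),
\end{equation}
where the join is over transitions $\theta$ from $c$, moves $(q,q_1,\dots,q_n)\in\delta_\theta$, and signatures $\beta^i\prec_{p(q_i)}\alpha$.

Fix $\alpha$ and apply Lemma~\ref{lem:search}. A position $s$ is a prefix $u$ together with a run on it from $q$, labelled by signatures. The root has signature $\alpha$, and a child in state $q'$ has a signature $\prec_{p(q')}$ that of its parent. Successors extend these data by one level. If the frontier carries the triples $(c_i,q_i,\beta^i)$, put
\[ a_s=\eps w(u)\circ\prodK_iy^{\beta^i}(c_i,q_i),\qquad W_s=\{b\in K\mid a_s\le b\}. \]
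Condition (1) is clear, and (2) follows from \eqref{eq:sig}. For (3), an infinite sequence of positions gives a run on a path. If the largest recurring priority $k$ on some branch were odd, the $k$th component of the signature would eventually never increase, and would decrease infinitely often. So the run is accepting. We obtain $y^\alpha(c,q)\le z(L_q\cap X_c)$ for all $\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of (1)]
Let $u\in T_n$ have frontier $c_1,\dots,c_m$. Let $Z_u$ be the set of tuples $(r^1,\dots,r^m)\in\Pow(Q)^m$ for which some run on $u$ from $q$ ends in states $q_i\in r^i$. A path extending $u$ is in $L_q$ iff the sets of states accepting its frontier subtrees form a tuple in $Z_u$. By Proposition~\ref{prop:law}, $L_q\in\M_c$ and $\mb_u(L_q)=\sum_{Z_u}\prodE_i\overline D(c_i,r^i)$. Using additivity of $\rho$, and unfolding $\Phi_d^n$, we get
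\[ f_n(L_q)=\sum_{u\in T_n}w(u)\sum_{Z_u}\rho\big(\prodE_i\overline D(c_i,r^i)\big),\qquad
\ell_n(c,q)=\sum_{u\in T_n}w(u)\sum_{Z_u}\prod_i\rho\overline D(c_i,r^i). \]
Hence \eqref{eq:prod} gives
\[ f_n(L_q)\le\ell_n(c,q)\le f_n(L_q)+e\,\ell_n(c,q). \]
By Lemma~\ref{lem:marginal}, each summand of $e\,\ell_n(c,q)$ is at most $\eps w(u)\circ\prodK_iy(c_i,q_i)$, where the $q_i$ are reached by a run on $u$. Since $y=\Op^K(y)$, this is at most $y(c,q)$. So $e\,\ell_n(c,q)\le y(c,q)$. Adding the idempotent $y(c,q)$ and passing to the limit gives
\[ f(L_q)+y(c,q)=\ell(c,q)+y(c,q). \]
By Proposition~\ref{prop:idem}, the left side is $\m_c(L_q)$.
\end{proof}

\begin{proof}[Proof of (2)]
Put $x=\nest H^S$. Lemmas~\ref{lem:transfer} and~\ref{lem:marginal} give $\pi x=\overline x$ and $ex=y$. We have $\ell_0=\rho\overline x$, and determinism gives $\ell_{n+1}=\Op^S(\ell_n)$. So $\ell$ is the least fixpoint of $\Op^S$ above $\rho\pi x$. As $x$ is such a fixpoint,
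\[ \ell\le x\le\pi x=\ell_0+e\le\ell+e. \]
Let $v\ge\ell$, and expand the products in $\Op^S(\ell+ev)$. The terms without a factor $e$ sum to $\ell$. Each other term is at most $e$ times the corresponding term of $\Op^S(v)$. Since $e+e=e$,
\[ \Op^S(\ell+ev)\le\ell+e\,\Op^S(v). \]
In particular, the intervals $[\ell,1]$ and $[0,\ell+e]$ of $S^{C\times Q}$ are both invariant under $H^S$. By Lemma~\ref{lem:interval}, the nested fixpoint in each is $x$. The map $v\mapsto\ell+ev$ from the first interval to the second preserves the top and filtered meets. So Lemma~\ref{lem:transfer}(1) gives $x\le\ell+ex$. Conversely, $\ell+ex\le x+ex=x$. Thus $x=\ell+y$, and Fact~\ref{fact}(3) gives the statement about formulas.
\end{proof}

\begin{proof}[Proof of (3)]
A deterministic automaton recognises $[u]$ by checking $u$ and then entering a state of even priority that reads every transition. That state has value $1$, so (1) and (2) give $\m_c([u])=w(u)$.

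Let $\n$ be as stated, and fix $u$. We claim that every Borel set $B\subseteq[u]$ satisfies $\n(B)\le w(u)\,\mb_u(B)$, with the product taken in $S$. This holds for cylinders $[u']\subseteq[u]$, because $\mb_u([u'])\ge w(u,u')$. It holds for their countable disjoint unions, and so on the algebra they generate. It is preserved by increasing unions. It is also preserved by decreasing intersections, since $\n$ is monotone and the right side is continuous from above. The monotone class theorem proves the claim. As $\mb_u(B)=\rho\mb_u(B)+e$, we obtain
\begin{equation}\label{eq:local}
\n(B)\le f(B)+\eps w(u)\qquad(B\subseteq[u]\text{ Borel}).
\end{equation}

Let $A$ be a non-empty Borel set. There are a closed set $Z\subseteq\N^\N$ and a continuous bijection $g:Z\to A$, and $g$ maps Borel sets to Borel sets \cite[Theorems~13.7 and~15.1]{Kec95}. We apply Lemma~\ref{lem:search}. Positions are the pairs $s=(\sigma,u)\in\N^n\times T_n$ for which $B_s=g(Z\cap[\sigma])\cap[u]$ is non-empty. Successors extend both components by one level. Put
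\[ W_s=\{b\in K\mid\n(B_s)\le f(B_s)+b\}. \]
This set is closed under filtered meets by (A2). Condition (1) is \eqref{eq:local}. Condition (2) holds because the sets $B_{s'}$ partition $B_s$, both $\n$ and $f$ are countably additive, and $b+b=b$. Condition (3) holds because $Z$ is closed and $g$ is continuous. Hence $\n(A)\le f(A)+z(A)=\m_c(A)$.
\end{proof}

\section{The Assumptions on the Semiring}\label{sec:asm}

We first show that Theorem~\ref{thm:main} includes the setting of \cite{Cir24}.

\begin{prop}\label{prop:cover}
Suppose that $S$ satisfies \textup{(A1)} and \cite[Assumption~4.3]{Cir24}. Then any countably many weights lie in a continuous subsemiring with the same order, joins and filtered meets. For a finitely branching coalgebra with these weights, $\m_c$ restricts to the measure of \cite{Cir24} on Borel sets of failure-free paths.
\end{prop}
\begin{proof}
Condition (A2) holds: for addition, take $A_0=\{x\}$ and $A_i=\{0\}$ for $i\ge2$ in \eqref{eq:dist}. So we are done with the first claim if (A3) holds. Assume that it fails; in particular $1\notin I$.

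We claim that $u+v=1$ implies $u\in I$ or $v\in I$. Suppose not, and put $x=u\wedge v^\infty$. By Lemma~\ref{lem:div}, both $xv^\infty$ and $ux\le uv^\infty$ lie in $I$, and so $x\in I$. Take $A_i=\{u,v^\infty\}$ for all $i$ in \eqref{eq:dist}. The left side lies in $I$. A term repeated infinitely often in a defined sum lies in $I$. So if $v^\infty\notin I$, the right side is $\bigwedge\emptyset=1$, which is impossible. Thus $v^\infty\in I$, and symmetrically $u^\infty\in I$. Any $i\in I$ lies below $j=\sum_{n\in\N}i$. Since $j+j=j$, we have $j=j(u+v)^{2n}\le ju^n+jv^n$ for all $n$. Hence $i\le u^\infty+v^\infty\in I$, and (A3) holds. This contradiction proves the claim.

We can therefore choose $e_0=e_0+e_0\in I$ so that all the given weights lie in
\[ S'=\{x\mid x\le e_0\text{ or }x+e_0=1\}. \]
This set contains $0$ and $1$, and is closed under defined sums, products, joins and filtered meets. Suppose $x\le x'$ in $S'$. If $x\le e_0$, any $s$ with $x+s=x'$ lies in $S'$. If $x+e_0=1$, then $x'=x+x'e_0$. So $S'$ has the order of $S$. It satisfies (A3) with greatest element $e_0$. Nested fixpoints in $S'$ and $S$ agree by Lemma~\ref{lem:transfer}.

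Now regard the measure $\n$ of \cite{Cir24} as a measure on $X_c$ carried by the failure-free paths. Its cylinder sets are recognised by deterministic automata. By Theorem~\ref{thm:main}(2), $\m_c$ gives them the values prescribed in \cite{Cir24}, namely the product of their weights and the extents of their leaves. So the definition of $\n$ by covers reads
\begin{equation}\label{eq:cover}
\n(A)=\bigwedge\{\m_c(U)\mid U\supseteq A\text{ is a relatively open set of failure-free paths}\}.
\end{equation}
This is a filtered meet, so it lies in the subsemiring, and it is at least $\m_c(A)$. As $\n$ is a measure \cite[Section~4]{Cir24}, Theorem~\ref{thm:main}(3) gives the reverse inequality.
\end{proof}

For the rest of this section, let $\Lambda=\{a,b\}$ with both symbols unary. Let $B\subseteq\Lambda^\N$ be the set of words with finitely many $a$'s. It is defined by $\phi_B=\mu x.\nu y.(\langle a\rangle x\sqcup\langle b\rangle y)$, and its complement by $\phi_A=\nu x.\mu y.(\langle a\rangle x\sqcup\langle b\rangle y)$. Let $\mathbb B$ be the Boolean algebra of Borel subsets of $\Lambda^\N$ modulo meagre sets. It is complete, and every join in it is attained by a countable subfamily.

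Without \eqref{eq:dist}, the cover formula \eqref{eq:cover} can give the wrong value.

\begin{exa}\label{exa:cohen}
Take $S=\mathbb B$ and states $u\in\Lambda^*$. For $\lambda\in\Lambda$, let $u$ have a $\lambda$-transition to $u\lambda$, weighted by the class of the cylinder $[u\lambda]$. The value of $\nu y.\langle b\rangle y$ at $u$ is at most $\bigwedge_n[ub^n]=0$. Hence $\sem{\phi_B}=0$. But every open set containing $B$ is dense, and so has measure $1$ from the empty word.
\end{exa}

Finally, (A1) alone is not sufficient, whatever measure is used.

\begin{thm}\label{thm:counter}
There is a semiring satisfying \textup{(A1)} and \textup{(A3)}, whose multiplication preserves all joins and all non-empty meets, and a finitely branching coalgebra over it, in which the step-wise semantics of \cite{Cir24} has
\[ \sem{\phi_A}+\sem{\phi_B}\ne\sem\top. \]
Thus no finitely additive function on sets of paths agrees with that semantics.
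\end{thm}
\begin{proof}
Let $\mathcal K$ be the space of compact subsets of $\Lambda^\N$, and put $Y=\{Z\in\mathcal K\mid Z\subseteq B\}$. As $B$ is countable and dense, $Y$ is not Borel, by a theorem of Hurewicz \cite[Section~27]{Kec95}. For a Borel set $\beta\subseteq\mathcal K$ that is closed under supersets, let $|\beta|\in\mathbb B$ be the class of $\{t\mid\{t\}\in\beta\}$. Let
\[ S=\{(U,|\beta|)\mid\beta\text{ as above},\ \beta\cap Y\subseteq U\subseteq Y\}\ \subseteq\ \Pow(Y)\times\mathbb B. \]
This set is closed under countable componentwise meets. It is closed under all componentwise joins, since joins in $\mathbb B$ are attained countably. So $S$ is a complete lattice, and with $+=\vee$ and $\cdot=\wedge$ it has the stated properties.

We claim that $(\emptyset,|\beta|)\in S$, witnessed by $\beta\cap Y=\emptyset$, forces $|\beta|=0$. Otherwise there are a word $u$ and decreasing dense open subsets $O_n$ of $[u]$ such that $\{t\}\in\beta$ for all $t\in\bigcap_nO_n$. Define $\iota$ on finite words as follows. It sends the empty word to $u$. Put $\iota(sb)=\iota(s)b$, and let $\iota(sa)$ be a proper extension of $\iota(s)$ whose cylinder lies in $O_{|s|}$. The induced continuous map on $\Lambda^\N$ sends $B$ into $B$, and the complement of $B$ into $\bigcap_nO_n$. So a compact set $Z$ lies in $Y$ iff $\iota(Z)\notin\beta$. This makes $Y$ Borel, a contradiction.

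Use the states and transitions of Example~\ref{exa:cohen}, and weight the transition into $u$ by
\[ w_u=(\beta_u\cap Y,|\beta_u|),\qquad\beta_u=\{Z\in\mathcal K\mid Z\cap[u]\ne\emptyset\}. \]
We evaluate the three formulas at the empty word. Since $w_u=w_{ua}\vee w_{ub}$, the map $u\mapsto w_u$ solves the equation for the extent. So the second component of $\sem\top$ is $1$.

The projection $S\to\mathbb B$ preserves joins and finite meets. By Lemma~\ref{lem:transfer}(2) and Example~\ref{exa:cohen}, the second component of $\sem{\phi_B}$ is $0$.

For $Z\in Y$, the map $S\to\{0,1\}$ that tests whether $Z$ lies in the first component also preserves joins and finite meets. It turns the coalgebra into a Boolean one whose paths of non-zero weight are the words in $Z$. None of these satisfies $\phi_A$, so $\phi_A$ has value $0$ there. By Lemma~\ref{lem:transfer}(2), the first component of $\sem{\phi_A}$ is empty. By the claim, $\sem{\phi_A}=0$. Hence the second component of $\sem{\phi_A}+\sem{\phi_B}$ is $0$.
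\end{proof}

The only clause of Assumption~\ref{asm} that fails in this example is the preservation of filtered meets by addition.

\section{Conclusions and Future Work}\label{sec:concl}

Over every continuous partial semiring, the step-wise and path-based semantics agree for all regular properties of words and trees. This needs neither the infinite distributive law nor the restriction on propositional connectives, and countable branching is allowed. Continuity of addition along sequences alone does not suffice.

We have not shown that (A3), or the conditions on multiplication in (A2), are necessary. Our step-wise semantics for the full logic passes through a nondeterministic automaton, and we do not know a version defined by induction on formulas. It would also be useful to determine for which semirings the iterations of Section~\ref{sec:step} can be evaluated effectively on finite systems, as they can in the probabilistic case \cite{NPS23}.

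\end{document}
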